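\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}\newcommand{\C}{\mathcal{C}}\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}\newcommand{\F}{\mathcal{F}}\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}\newcommand{\M}{\mathcal{M}}\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Rep}{\operatorname{Rep}}\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\Mext}{\operatorname{Mext}}
\newcommand{\Vect}{\operatorname{Vec}}\newcommand{\sVec}{\operatorname{sVec}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}\newtheorem{defin}[teor]{Definition}

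\begin{document}

\title[Almost all weakly group-theoretical fusion categories]{Almost all weakly group-theoretical fusion categories come from Ising crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fusion category is weakly group-theoretical if it is Morita equivalent to an iterated graded extension of the category of vector spaces. We obtain asymptotic formulas for the number of these categories of dimension at most $x$, for the number of their Morita classes, and for the number of modular ones. Almost all weakly group-theoretical fusion categories are non-integral, and are Morita equivalent to a crossed product of an Ising category by an elementary abelian $2$-group.
\end{abstract}

\maketitle

\section{Introduction}

Every finite group is obtained from simple groups by extensions, but extension theory does not by itself say how many groups there are, or what a typical one looks like. Higman \cite{H}, Sims \cite{S} and Pyber \cite{P} determined the logarithm of the number of groups to leading order. Su and Xia \cite{SX} recently proved that almost all finite groups are $2$-groups of class two; see also Li and Qiao \cite{LQ}.
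\smallbreak

For fusion categories the corresponding operation is graded extension. Galindo \cite{G1} described the extensions with an invertible object in each component, called crossed products, in terms of coherent outer actions. Etingof, Nikshych and Ostrik \cite{ENO3} classified all graded extensions. The categories that are Morita equivalent to an iterated extension of $\Vect$ are called weakly group-theoretical \cite{ENO2}. They include all group-theoretical categories and all fusion categories of dimension $p^aq^b$. It was asked in \cite{ENO2} whether they include all fusion categories of integer dimension; we do not need the answer.
\smallbreak

Our goal is to count these categories and to identify the typical one. Put
\begin{equation}\label{Mn}
M_n=\frac{2^{(n^3+5n-6)/6}}{|\GL_{n-1}(\mathbb F_2)|},\qquad t(l)=\frac{l^3+3l^2+14l}{6},
\end{equation}
and let $\gauss{m}{l}$ be the number of $l$-dimensional subspaces of $\mathbb F_2^m$. For $2^n\le x<2^{n+1}$, we show that the number of weakly group-theoretical fusion categories of dimension at most $x$ is asymptotic to
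\[
M_n\sum_{l}\gauss{n-1}{l}2^{-t(l)},
\]
and that the number of their Morita classes is asymptotic to $M_n$ (Theorem \ref{fusion}). Almost all of them are Morita equivalent to a crossed product of an Ising category by $(\Z/2)^{n-2}$ (Theorem \ref{crossed}). In particular, those that are representation categories of quasi-Hopf algebras have density zero. We also count the modular categories (Theorem \ref{modular}). For them the analogy with groups breaks down: when $3\cdot4^n\le x<4^{n+1}$, a proportion tending to $12/13$ have dimension $3\cdot 4^n$.
\smallbreak

The closest earlier result is a lower bound of the form $2^{c(\log x)^3}$, obtained by Etingof from twisted doubles of elementary abelian groups and recorded in \cite{BNRW}. Tables in small dimension appear in \cite{GM}. Our first upper bound adapts ideas of Sims and Pyber, and relies on Natale's description of the core \cite{Na}. The groups of minimal extensions that give the main terms were introduced in \cite{LKW} and studied in \cite{V,Ni}. The classification of finite simple groups is used through theorems of Pyber and Zenkov.
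\smallbreak

The paper is organized as follows. Section \ref{prel} collects the results that we quote. Section \ref{first} proves an upper bound with the correct leading term. Section \ref{twist} shows that a category with many invertible bosons is determined by little data, up to twisting by a $3$-cocycle. Section \ref{generic} reduces the count to the categories with a pointed symmetric subcategory of the largest possible size, which are studied in Section \ref{minimal}. Section \ref{count} contains the asymptotic formulas, and Section \ref{last} explains the connection with crossed products.

\section{Preliminaries}\label{prel}

\subsection{General conventions}
We work over $\mathbb C$. Dimension means Frobenius--Perron dimension, and logarithms are to base $2$. A \emph{modular category} means a non-degenerate braided fusion category, counted up to braided equivalence. Let $\BB(n)$ be the set of weakly group-theoretical modular categories of dimension less than $4^{n+1}$.

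Throughout, $n$ is large and $c$ denotes a positive constant which may change from one occurrence to the next. We say that there are \emph{few} choices of something if there are $2^{O(n^2)}$. For example, a group of order $2^{O(n)}$ has $O(n)$ generators, hence few subgroups and few homomorphisms to any other such group. A subset of $\BB(n)$ is \emph{rare} if it has at most $2^{(1/6-c)n^3}$ elements.

For a finite group $G$, we write $d(G)$ for the least number of generators and $H^i(G)$ for $H^i(G,\mathbb C^\times)$. Put
\[
h(r)=\log|H^3((\Z/2)^r)|=\frac{r^3+5r}{6},\qquad\text{so that}\qquad h(r+1)=h(r)+\frac{r(r+1)}2+1 .
\]
The group $\Inv(\B)$ of invertible objects of a braided category carries a quadratic form $q$, with bicharacter $b$. A subgroup is \emph{isotropic} if $q$ is trivial on it. A \emph{fermion} is an element $f$ of order $2$ with $q(f)=-1$. We write $\Aut(\B)$ for the group of classes of braided autoequivalences.

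\subsection{Marked categories}\label{marked}
A \emph{$G$-marking} of a modular category $\B$ is a braided embedding $\Rep(G)\to\B$. Then $\B=\F^G$ for a faithfully graded $G$-crossed braided category $\F$ \cite[\S4.4]{DGNO}. Its trivial component $\B_0$, the \emph{neutral part}, is modular of dimension $\dim(\B)/|G|^2$. For $K\le G$ put $\B_K=(\F_K)^K$. If $K$ is normal, then $\B$ is $G/K$-marked with neutral part $\B_K$. We use the following facts from \cite[\S\S7, 8]{ENO3}; see also \cite{CGPW,DN}. Let $A=\Inv(\B_0)$.

\begin{itemize}
\item[(E1)] The extensions $\F$ of $\B_0$ are described by triples $(\rho,\mu,\alpha)$. Here $\rho:G\to\Aut(\B_0)\cong\operatorname{Pic}(\B_0)$ is a homomorphism, $\mu$ lies in a torsor over $H^2(G,A)$, and $\alpha$ lies in a torsor over $H^3(G)$. The last exists when an obstruction in $H^4(G)$ vanishes. Two values of $\alpha$ give equivalent extensions exactly when they differ by an element in the image of a certain homomorphism $H^1(G,A)\to H^3(G)$. Marked categories correspond to $\Aut(\B_0)$-orbits of extensions.
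\item[(E2)] If $\rho$ is trivial, then $\mu\in H^2(G,A)$ and the obstruction is the Pontryagin square $q(\mu)$. It satisfies $q(\mu+\mu')=q(\mu)+q(\mu')+b(\mu\cup\mu')$. The homomorphism in (E1) is $\lambda\mapsto b(\lambda\cup\mu)$.
\item[(E3)] A $G$-invariant $y\in A$ lifts to an invertible object of $\B$ if and only if a class in $H^2(G)$ vanishes. This class is additive in $y$ and compatible with restriction, and the lifts have the same value of $q$. If $y$ has order $2$, then lifts of order $2$ are governed in the same way by a class in $H^2(G,\Z/2)$.
\end{itemize}

Translating $\alpha$ by $\tau\in H^3(G)$ defines an action $\B\mapsto\B^\tau$ on marked categories, called \emph{twisting}.

\subsection{Module categories}\label{modules}
Fusion categories correspond bijectively to pairs $(\B,L)$, where $\B$ is modular and $L$ is a Lagrangian algebra in $\B$. The category $\B$ is the center, and it determines the Morita class. Lagrangian algebras in $\ZZ(\C)$ correspond to indecomposable $\C$-module categories \cite{DMNO,ENO2}. If $\B$ is $G$-marked with neutral part $\ZZ(\D)$, then $\B=\ZZ(\C)$ for a $G$-extension $\C$ of $\D$. Twisting $\B$ corresponds to twisting the associator of $\C$.

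By \cite{MM} (see also \cite{G2}), an indecomposable module category over a $G$-extension of $\D$ is given by the following data:
\begin{itemize}
\item a subgroup $K\le G$, which we call its \emph{support};
\item a $K$-invariant indecomposable $\D$-module category $\mathcal N$;
\item a splitting of an extension of $K$ by the group $\Aut_\D(\mathcal N)$, whose order is at most $\dim\D$;
\item an element of a torsor over $H^2(K)$, which exists when an obstruction in $H^3(K)$ vanishes.
\end{itemize}
Twisting by $\tau$ does not affect the first three items, and it translates the obstruction by $\tau|_K$. For abelian $G$, the objects of $\widehat G$ that occur in $L$ are the characters trivial on the support.

\begin{lem}\label{few}
A weakly group-theoretical category of dimension at most $2^k$ has $2^{O(k^2)}$ indecomposable module categories and $2^{O(k^2)}$ fusion subcategories. If it is modular, it has $2^{O(k^2)}$ braided autoequivalences.
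\end{lem}
\begin{proof}
For module categories we may assume that the category is an iterated extension by groups $G_i$. The $i$th step contributes $2^{O(k\log|G_i|)}$ choices, and $\sum\log|G_i|\le k$. This also bounds the Picard group. The dimension at least doubles at each step of a chain of fusion subcategories, so each subcategory is generated by at most $k$ simple objects.
\end{proof}

\subsection{Finite groups and cores}
We quote three theorems.
\begin{itemize}
\item (Natale \cite{Na}.) If $\B$ is weakly group-theoretical and $\Rep(G)\subset\B$ is a maximal Tannakian subcategory, then the neutral part is pointed, or is the product of a pointed category and an Ising category.
\item (Pyber \cite{P}.) There are $N^{O(\log N)}$ groups of order $N$ with prescribed isomorphism types of Sylow subgroups.
\item (Zenkov \cite{Z}.) In every finite group $G$, some three Sylow $2$-subgroups intersect in the largest normal $2$-subgroup $O_2(G)$.
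\end{itemize}

\begin{lem}\label{coh}
Let $P$ be a group of order $p^k$ with $d(P)\le g\le k$.
\begin{enumerate}
\item We have $\dim H^2(P,\mathbb F_p)\le k(k+1)/2$, $|H^2(P)|\le p^{gk}$, and
\[
\log_p|H^3(P)|\le\tfrac16\bigl(k^3-(k-g)^3\bigr)+O(k^2).
\]
The last expression also bounds $\log_p$ of the number of such groups $P$.
\item If $L$ has index $p$ in $P$, then
\[
|H^2(P)|\le p^{d(L)}|H^2(L)|,\qquad |H^3(P)|\le p^{d(L)+1}|H^2(L)|\,|H^3(L)|.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bar P$ be the quotient of $P$ by a central subgroup of order $p$, and write $b_2=\dim H^2(-,\mathbb F_p)$. The Lyndon--Hochschild--Serre spectral sequence gives
\begin{gather*}
b_2(P)\le b_2(\bar P)+d(\bar P)+1,\\
|H^2(P)|\le p^{d(\bar P)}|H^2(\bar P)|,\qquad |H^3(P)|\le p^{b_2(\bar P)+1}|H^3(\bar P)|.
\end{gather*}
For a given $\bar P$ there are at most $p^{b_2(\bar P)}$ groups $P$. A quotient of order $p^j$ therefore has $b_2\le\sum_{i<j}(\min(i,g)+1)$, and summing over $j$ gives (1). Part (2) follows from the spectral sequence of $L\to P\to\Z/p$.
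\end{proof}

\section{A first upper bound}\label{first}

\subsection{Pointed categories over $2$-groups}
As in \cite{S}, we use a subgroup with few generators which nearly contains most commutators.

\begin{prop}\label{twogroups}
The sum of $|H^3(P)|$ over the groups $P$ of order $2^n$ is at most $2^{n^3/6+O(n^{11/4})}$. For fixed $\eta>0$, the groups with $d(P)\le(1-\eta)n$ contribute at most $2^{(1/6-c)n^3}$.
\end{prop}
\begin{proof}
Put $\kappa=n^{1/4}$ and choose $H\le P$ maximizing $\log|H|-\kappa\, d(H)$. Then $d(H)\le n^{3/4}$, and
\begin{equation}\label{sat}
|\langle H,Y\rangle:H|\le2^{\kappa|Y|}\quad\text{for every }Y\subset P.
\end{equation}
Write $|H|=2^k$ and $s=n-k$. Choose a chain $H=G_0<\dots<G_s=P$ and elements $x_j\in G_j\setminus G_{j-1}$. Since $d(G_j)\le d(H)+j$, Lemma \ref{coh} gives
\begin{equation}\label{h3s}
\log|H^3(P)|\le s^3/6+O(n^{11/4}).
\end{equation}

For $S\subset\{1,\dots,s\}$ and $i<j$, let $J_{ij}\le G_{j-1}$ be generated by
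\[
H,\quad H^{x_j},\quad x_i,\quad x_l\ \ (l\in S,\ l<j),\quad x_l^{x_j}\ \ (l\in S,\ l<i).
\]
Call $(i,j)$ \emph{bad} if $x_i^{x_j}\notin J_{ij}$. Order the pairs contained in $S$ first by $j$ and then by $i$. Their groups $J_{ij}$ form an increasing chain between $H$ and $\langle H,x_l:l\in S\rangle$, and the chain increases strictly after each bad pair. By \eqref{sat}, $S$ contains at most $\kappa|S|$ bad pairs.

Now put each index in $S$ independently with probability $n^{-1/2}$. Whether $(i,j)$ is bad does not depend on whether $i$ or $j$ is in $S$. The expected total number of bad pairs is therefore $n$ times the expected number inside $S$, so it is at most $n^{7/4}$. Fix $S$ with $|S|\le3n^{1/2}$ and with at most $3n^{7/4}$ bad pairs.

We reconstruct $P$ from $H$ by giving, for each $j$, the element $x_j^2$ and the action of $x_j$ on $G_{j-1}$. There are $2^{O(n^{11/4})}$ choices in all for $H$, for $S$, for the set of bad pairs, for the squares, and for the conjugates of the generators of $H$ and of the $x_l$ with $l\in S$. At step $j$ these data determine the groups $J_{ij}$, which have order at most $2^{k+\kappa(|S|+2)}$ by \eqref{sat}. So $x_i^{x_j}$ has $2^{k+O(n^{3/4})}$ possible values, or at most $2^n$ if the pair is bad. The number of groups with a given $k$ is thus at most $2^{s^2k/2+O(n^{11/4})}$.

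Since $s^3/6+s^2k/2\le(n^3-k^3)/6$, the first assertion follows from \eqref{h3s}. So does the second, for the groups with $k\ge\eta^3n/6$. The remaining groups number at most $2^{\eta^3n^3/12+O(n^{11/4})}$. If $d(P)\le(1-\eta)n$, then $\log|H^3(P)|\le(1-\eta^3)n^3/6+O(n^2)$ by Lemma \ref{coh}, and the second assertion follows.
\end{proof}

\subsection{Reduction to the prime $2$}\label{sylow}
Let $\B\in\BB(n)$. Choose a maximal Tannakian subcategory $\Rep(G)$, with neutral part $\K$, and put $A=\Inv(\K)=\bigoplus_pA_p$. By Natale's theorem there are few possibilities for $\K$. The theorem also shows that $\Aut(\K)$ embeds in $\Aut(A)$: an autoequivalence trivial on $A$ preserves both factors, and an Ising category has no non-trivial autoequivalence.

By maximality, $A$ has no non-zero $G$-invariant isotropic subgroup. If $p$ is odd and $A_p$ has exponent $p^j>p$, then $p^{j-1}A_p$ is isotropic. Hence $A_p$ is elementary abelian for odd $p$.

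Let $P$ be a Sylow $2$-subgroup of $G$, and let $\Lambda\le A_2$ be a maximal $P$-invariant isotropic subgroup. The equivariantization of $\Vect_\Lambda$ is a Tannakian subcategory $\Rep(Q)\subset\B_P$, where $Q$ is a $2$-group that surjects onto $P$. Write $|Q|=2^u$, and let $4^v$ be the odd part of $\dim\B$. Then $u+v<n+1$.

\begin{prop}\label{coarse}
\begin{enumerate}
\item For given $\B_P$ and $v$, there are at most $2^{v^3/7+O(n^2)}$ categories $\B$.
\item $|\BB(n)|\le2^{n^3/6+O(n^{11/4})}$.
\item For fixed $\eta>0$, the categories with $d(Q)<(1-\eta)n$ are rare.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma \ref{few}, there are few choices for $\K$, for $|G|$, for the marking of $\B_P$, and for the identification of its neutral part with $\K$. They determine the $P$-crossed extension of $\K$, and hence the group $A_2\rtimes P$.

Let $p$ be odd, let $P_p$ be a Sylow $p$-subgroup of $G$, and write $|P_p|=p^g$ and $|A_p|=p^{2a}$. A Sylow $p$-subgroup of the orthogonal group of $A_p$ has order at most $p^{a^2}$. So there are at most $p^{g^3/6+a^2g+O(g^2)}$ groups $A_p\rtimes P_p$. By Lemma \ref{coh}, the $p$-parts of $H^2(G,A)$ and $H^3(G)$ have orders at most $p^{ag(g+1)}$ and $p^{g^3/6+O(g^2)}$. The product of these three bounds is at most $p^{(g+a)^3/3+O((g+a)^2)}$. Since $\sum_p(g+a)\log p=v$ and $3(\log3)^2>7$, the product over all odd $p$ is at most $2^{v^3/7+O(n^2)}$.

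Once its Sylow subgroups are chosen, Pyber's theorem leaves few possibilities for the group $A\rtimes G$. There are few ways to locate $A$, $G$ and $P$ in it, and these determine $\rho$. Restriction to $P$ is injective on $2$-primary cohomology. Hence the $2$-part of $\mu$ is determined, and by (E1) the $2$-part of $\alpha$ has at most $|H^1(P,A)|$ values, which is few. The odd parts have already been counted.

(2), (3) We claim that $A'=\Lambda^\perp/\Lambda$, formed inside $A_2$, has bounded order. Let $F=(A')^P$. It has no non-zero isotropic subgroup, so its exponent and rank are bounded. Suppose that $F^\perp\not\subset F$. Then some $w\in F^\perp\setminus F$ is fixed by $P$ modulo $F\cap F^\perp$. If $gw=w+y$, then $b(w,y)=1$, so $q(y)=1$ and $y=0$. Thus $w\in F$, a contradiction. Therefore $|A'|\le|F|\,|F^\perp|\le|F|^2$.

It follows that the neutral part of $\Rep(Q)\subset\B_P$ is the product of the pointed category on $\bigoplus_{p>2}A_p$ and a category whose dimension is a bounded power of $2$. There are few homomorphisms from $Q$ to its group of autoequivalences, since a representation of $Q$ in odd characteristic is determined up to conjugacy by its irreducible constituents. There are few choices of $\mu$, by Lemma \ref{coh}. So each $Q$ gives at most $2^{O(n^2)}|H^3(Q)|$ categories $\B_P$. By (1) and Proposition \ref{twogroups}, the number of $\B$ with given $u$ is at most
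\[
2^{u^3/6+(n+1-u)^3/7+O(n^{11/4})}.
\]
This proves (2), and shows that the categories with $u\le(1-\eta/2)n$ are rare. For larger $u$, apply the second assertion of Proposition \ref{twogroups} with $\eta/2$.
\end{proof}

\section{Twisting classes}\label{twist}

For $\B\in\BB(n)$ let $I(\B)$ be the group of invertible objects of order at most $2$, and let $R(\B)$ be the radical of $b$ on $I(\B)$. On $R(\B)$ the form $q$ is a homomorphism to $\{\pm1\}$. Let $R_0(\B)$ be its kernel, and let $r$ be the rank of $R_0(\B)$. Let $\iota$ be the largest rank of an isotropic subgroup of $I(\B)$. Put
\[
e=n+1-r,\qquad\delta=n+1-\iota,\qquad\text{so that }1\le\delta\le e .
\]

\begin{defin}
We call $\B$ \emph{bosonic} if $R_0(\B)=R(\B)$, and \emph{fermionic} otherwise. Put $\phi=0$ in the first case and $\phi=r(r+1)/2$ in the second. A \emph{canonical marking} of $\B$ is a marking by $U=(\Z/2)^r$ with image $R_0(\B)$.
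\end{defin}

The canonical markings of $\B$ form one orbit under $\GL(U)$. The neutral part has dimension less than $4^e$, and $I(\B)/R_0(\B)$ embeds in its group of invertible objects. Hence
\begin{equation}\label{rankI}
\operatorname{rank}I(\B)\le r+2e .
\end{equation}

\subsection{The number of twisting classes}

\begin{prop}\label{orbits}
The canonically marked categories in $\BB(n)$ with given $r$, $\delta$ and $\phi$ lie in at most $2^{\phi+O(\delta^2n)}$ orbits of $H^3(U)$.
\end{prop}
\begin{proof}
A complement $R'$ of $R(\B)$ in $I(\B)$ is non-degenerate, so it splits off as a pointed Deligne factor. There are $O(n)$ possibilities for this factor, and twisting does not affect it. Moreover $\iota\le r+1+\frac12\operatorname{rank}R'$. After removing the factor we may therefore assume that $I(\B)=R(\B)$ and that $\dim\B_0<4^k$, where $k=\delta+1$.

For $U_1\le U$, let $S(U_1)$ be the group of elements of $I(\B_0)$ that lift to $I(\B_{U_1})$. A non-zero class in $H^2(U,\Z/2)$ is non-zero on some cyclic subgroup. So by (E3), each element outside $S(U)$ lies outside $S(U_1)$ for some cyclic $U_1$. Since $I(\B_0)$ has rank at most $2k$, we can choose $U_1$ of rank at most $2k$ with $S(U_1)=S(U)=R(\B)/R_0(\B)$.

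Fix a complement $U_2$ of $U_1$, and regard $\B$ as $U_2$-marked with neutral part $\B_1=\B_{U_1}$. Its $U_2$-crossed category is $\F^{U_1}$, which is graded by all of $U$. Let $A$ be the group of invertible objects of $\B_1$ of degree zero. By the choice of $U_1$, the $2$-torsion subgroup $A[2]$ is the image of $R(\B)$. So $U_2$ acts trivially on it, and $A[2]=\widehat{U_1}\times F$, where $F$ has order $1$ in the bosonic case and order $2$ in the fermionic case.

We have $\dim\B_1<4^{3k}$. By Proposition \ref{coarse} and Lemma \ref{few}, there are $2^{O(k^2n)}$ choices for the following data: the subgroup $U_1$, the marked category $\B_1$, the homomorphism $U_2\to\operatorname{Pic}(\B_1)$, and the $U_1$-gradings of the components of $\F^{U_1}$ indexed by a basis of $U_2$. Fix these data. The tensor products respect the gradings, so any two values of $\mu$ differ by a class coming from $H^2(U_2,A)$.

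We claim that the image of $H^2(U_2,A[2])$ in $H^2(U_2,A)$ has index $2^{O(k^2n)}$. Since $\log|A|=O(k)$, there is $U_3\le U_2$ of rank $O(k)$ with $A^{U_3}=A^{U_2}$. The index of the image of $H^2(U_2/U_3,A^{U_2})$ is at most
\[
|H^1(U_2/U_3,H^1(U_3,A))|\cdot|H^2(U_3,A)|=2^{O(k^2n)}.
\]
The alternating form of a class in $H^2(U_2/U_3,A^{U_2})$ takes values in $A[2]$, and there are $2^{O(kn)}$ classes with zero alternating form. This proves the claim. Since $|H^2(U_2,F)|\le2^\phi$, the values of $\mu$ lie in $2^{\phi+O(k^2n)}$ orbits of $H^2(U_2,\widehat{U_1})$.

Finally, let $\nu$ be a normalized $2$-cocycle on $U_2$ with values in $\widehat{U_1}$, and twist $\F$ by
\[
\tau(x,y,z)=\nu(x_2,y_2)(z_1),\qquad x,y,z\in U_1\times U_2 .
\]
For $z\in U_1$, the tensor structure of the action of $z$ on $\F_x\times\F_y$ is multiplied by
\[
\tau(x,y,z)\,\tau(z,x,y)\,\tau(x,z,y)^{-1}=\nu(x_2,y_2)(z),
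\]
up to a convention on inverses. The composition constraints of the $U_1$-action do not change. Thus the components of $\F^{U_1}$ stay the same, and $\mu$ is translated by $\nu$. Twisting by $H^3(U_2)$ is transitive on the values of $\alpha$. So each orbit of values of $\mu$ gives a single orbit of $H^3(U)$.
\end{proof}

\subsection{Symmetries within a twisting class}

\begin{lem}\label{fixed}
Let $r\ge10$. Let $\Delta\le\GL(U)$ be generated by $j$ elements, and let $s$ be the dimension of $\sum_{\gamma\in\Delta}(\gamma-1)U$. Consider an orbit of $H^3(U)$ on marked categories whose neutral part has dimension less than $4^e$. The number of its members fixed by $\Delta$ is at most $2^{h(r)-csr^2+O(jen)}$, where $c$ is absolute.
\end{lem}
\begin{proof}
Suppose that $\B$ is fixed, and let $T\le H^3(U)$ be its stabilizer. By (E1) and Lemma \ref{few},
\[
|T|\le|\Aut(\B_0)|\,|\Inv(\B_0)|^r=2^{O(en)}.
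\]
The category $\B^\tau$ is fixed by $\gamma\in\Delta$ exactly when $(\gamma-1)\tau\in T$. So at most $|T|^j|H^3(U)^\Delta|$ members are fixed. Alternation maps $H^3(U)$ equivariantly onto the dual of $\bigwedge^3U$. It therefore suffices to show that $N=\sum_\gamma(\gamma-1)\bigwedge^3U$ has dimension at least $csr^2$.

For a subspace $Y\le U$ let $Z$ be the span of $\Delta Y$. Starting from $Y=0$, we enlarge $Y$ while keeping $\dim Y\le\dim Z/Y$. If $\dim Z/Y<s/2$, then $\dim Z<s$, so there are $y\in U$ and $\gamma\in\Delta$ with $\gamma y-y\notin Z$. The vectors $y$ and $\gamma y$ are then independent modulo $Z$, so adding $y$ to $Y$ increases $\dim Z/Y$. We end with $\dim Y\le\lceil s/2\rceil$ and $\dim Z/Y\ge s/2$.

For $y\in Y$, the image of $(\gamma-1)(y\wedge w\wedge w')$ in $\bigwedge^3(U/Y)$ is $\gamma y\wedge\gamma w\wedge\gamma w'$. So the image of $N$ contains $(Z/Y)\wedge\bigwedge^2(U/Y)$, which has dimension at least $csr^2$.
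\end{proof}

In what follows, a \emph{pair} is a category together with a Lagrangian algebra.

\begin{prop}\label{burnside}
Suppose that $e$ is bounded. Let $X$ be the set of canonically marked categories, or of canonically marked pairs, with given $r$ and $\phi$. Then
\[
|X|\le2^{h(r)+\phi+O(n^{3/2})},\qquad\sum_{1\ne\gamma\in\GL(U)}|X^\gamma|\le2^{h(r)+\phi-cn^2}.
\]
\end{prop}
\begin{proof}
By Proposition \ref{orbits} there are $2^{\phi+O(n)}$ twisting classes. Consider one of them, and fix a support $K$ of rank $l$.

In Subsection \ref{modules} there are $2^{O(n)}$ choices for $\mathcal N$ and for the splitting, and each determines $\tau|_K$. The group $H^2(U)$ acts by autoequivalences that preserve the marking. It is transitive on the remaining torsor, because restriction from $U$ to $K$ is surjective. So each marked category gives $2^{O(n)}$ marked pairs with support $K$, and at most $2^{h(r)-h(l)+O(n)}$ members of the class give any.

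There are $O(2^{lr})$ subgroups of rank $l$, and $lr-h(l)/2\le O(r^{3/2})$. Let $\gamma-1$ have rank $s\ge0$. By Lemma \ref{fixed}, for categories as well as for pairs,
\[
|X^\gamma|\le\sum_l2^{lr+h(r)+\phi-\max(h(l),\,csr^2)+O(n)}\le2^{h(r)+\phi-csr^2/2+O(n^{3/2})}.
\]
There are at most $2^{2sr}$ such $\gamma$, and both assertions follow.
\end{proof}

\section{Generic categories}\label{generic}

\begin{prop}\label{stability}
For fixed $\varepsilon>0$, the categories in $\BB(n)$ with $\delta>\varepsilon n$ are rare.
\end{prop}
\begin{proof}
We may assume that $\varepsilon<1$. Put $\theta=\varepsilon/4$, and let $\eta$ be small compared with $\theta$. We use the notation of Subsection \ref{sylow}. By Proposition \ref{coarse} we may assume that $d(Q)\ge(1-\eta)n$. Then $v\le\eta n+1$ and $|G:P|\le2^v$. Put $N=O_2(G)$. By Zenkov's theorem, $|G:N|\le|G:P|^3\le2^{4\eta n}$.

The category $\B_P$ is obtained from $\B_N$ in at most $4\eta n$ steps, each of which passes from a neutral part to a $\Z/2$-marked category. There are few choices at each step, by (E1) and Lemma \ref{few}. With Proposition \ref{coarse}(1), this shows that each $\B_N$ arises from $2^{O(\eta n^3)}$ categories $\B$.

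Let $Y\le I(\B_N)$ be the image of $\Hom(Q,\pm1)$. It is isotropic of rank at least $(1-5\eta)n$, and its elements lift to $\B_P$. In particular $\delta(\B_N)\le6\eta n$. Put $W=R_0(\B_N)$. The group $G/N$ acts on $\B_N$, and hence on $W$. We discard two sets of categories.
\begin{itemize}
\item Suppose that $e(\B_N)\ge\theta n$. By Proposition \ref{orbits}, there are at most $2^{(1-\theta)^3n^3/6+O(\eta n^3)}$ possibilities for $\B_N$.
\item Suppose that $e(\B_N)<\theta n$, and that $W^G$ has codimension at least $\theta n$ in $W$. The image of $G/N$ in $\GL(W)$ has at most $4\eta n$ generators, so there are $2^{O(\eta n^3)}$ choices for it. It fixes the canonically marked category $\B_N$. By Proposition \ref{orbits} and Lemma \ref{fixed}, there are at most $2^{n^3/6-c\theta n^3+O(\eta n^3)}$ possibilities for $\B_N$.
\end{itemize}
For small $\eta$, the categories $\B$ that arise in these two cases are rare.

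In the remaining case, \eqref{rankI} shows that $Y\cap W^G$ has rank at least $(1-5\eta-3\theta)n$. For an element of this group, the class (E3) in $H^2(G/N)$ is killed by $2$ and vanishes on the Sylow subgroup $P/N$. It is therefore zero. The lifts of these elements form an isotropic subgroup of $\Inv(\B)$ that surjects onto $Y\cap W^G$. Its $2$-torsion subgroup has at least the same rank. Hence $\delta(\B)\le(5\eta+3\theta)n+1\le\varepsilon n$.
\end{proof}

A symmetric subcategory of $\B$ has dimension at most $\sqrt{\dim\B}$, so $R(\B)$ has rank at most $n$.

\begin{defin}
A category $\B\in\BB(n)$, or a pair $(\B,L)$, is \emph{generic} if $R(\B)$ has rank $n$.
\end{defin}

In a generic category, $R(\B)$ is the only subgroup of $I(\B)$ of rank $n$ on which $b$ is trivial. Indeed, any other one would generate with $R(\B)$ a symmetric subcategory that is too large.

\begin{teor}\label{structure}
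The number of non-generic categories in $\BB(n)$, and the number of non-generic pairs, are at most $2^{n^3/6-3n^2/2+O(n^{3/2})}$. If each is counted once for every embedding $(\Z/2)^n\to I(\B)$, the total is at most $2^{n^3/6-n^2/2+O(n^{3/2})}$.
\end{teor}
\begin{proof}
Each category has few Lagrangian algebras and few such embeddings. Fix a small $\varepsilon$. By Proposition \ref{stability} we may ignore the categories with $\delta>\varepsilon n$. For the others $\delta^2n\le\varepsilon en^2$, and $h(r)\le n^3/6-en^2/6+O(n^2)$. By Proposition \ref{orbits}, those with a given $e$ contribute at most $2^{n^3/6-en^2/12+O(n^2)}$ to either count. So we may assume that $e$ is bounded by an absolute constant.

If $R(\B)$ has rank less than $n$, then $h(r)+\phi\le h(n-1)=n^3/6-n^2/2+O(n)$. Also $|\GL(U)|\ge2^{n^2-O(n)}$. Proposition \ref{burnside} and Burnside's lemma now give the first bound. By \eqref{rankI} there are at most $2^{n^2+O(n)}$ embeddings, which gives the second.
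\end{proof}

\section{Extensions of a super-Tannakian category}\label{minimal}

In this section $m=n-1$, $U=(\Z/2)^m$, and $\E_U=\Rep(U)\boxtimes\sVec$, with distinguished fermion $f$. The group $\Gamma=\Aut(\E_U)$ is $\widehat U\rtimes\GL(U)$. Here $\chi\in\widehat U$ acts by the transvection $\gamma_\chi$ that fixes $\widehat U$ and sends $f$ to $f\chi$.

For $a\in\{1,2,3\}$, let $X_a$ be the set of modular categories of dimension $a4^n$ equipped with a braided embedding of $\E_U$. The generic fermionic categories in $\BB(n)$ correspond to the $\Gamma$-orbits of generic elements of $X_1\cup X_2\cup X_3$.

We recall some results of \cite{LKW}. They are stated there for unitary categories, which includes ours by \cite{GHR}.
\begin{itemize}
\item The set $X_1=\Mext(\E_U)$ of minimal extensions is an abelian group, with identity $\ZZ(\E_U)$. The product is obtained from the Deligne product by condensing the diagonal copy of $\E_U$.
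\item $\Mext(\sVec)\cong\Z/16$. Its odd elements are the Ising categories, and only its identity element is a center.
\item If $\C$ has M\"uger center $\E_U$, then the set of minimal extensions of $\C$ is empty or is a torsor over $\Mext(\E_U)$. Thus $\Mext(\E_U)$ acts on each $X_a$, compatibly with $\Gamma$.
\end{itemize}
For $K\le U$, the map $\B\mapsto\B_K$ is a homomorphism $\Mext(\E_U)\to\Mext(\E_K)$. It is split by $\B'\mapsto\B'\boxtimes\ZZ(\Vect_{U/K})$. For $K=0$, its kernel $X_1^0$ consists of the extensions that are centers.

\subsection{Counting extensions}
The first formula below agrees with the computations in \cite{V,Ni}. The calculation for $(\Z/2)^2$ used for the second one is known in physics \cite{CBVF}.

\begin{prop}\label{sizes}
We have
\[
|X_1|=16\cdot2^{t(m)},\qquad |X_2|=\bigl(\tfrac16\,2^m+O(1)\bigr)|X_1|,\qquad |X_3|=2^{m+1}|X_1| .
\]
\end{prop}
\begin{proof}
Let $\B\in X_a$. The centralizer of $f$ in the neutral part $\B_0$ has dimension $2a$ and M\"uger center $\sVec$. Tensoring with $f$ fixes none of its simple objects. If it were not pointed, it would have two invertible objects and two simple objects of dimension $\sqrt2$. This is impossible, since the components of the grading by dimensions \cite{GN} have equal dimension. So it is $\sVec\boxtimes\A$, with $\A$ pointed and modular of dimension $a$ \cite[Proposition 2.6]{ENO2}. For $a=2$ we take $\A$ to be generated by the object with $q=i$. For $a=3$ there are two possible categories $\A$.

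Thus $\B_0=\A\boxtimes\M$ with $\M\in\Mext(\sVec)$. The action of $\Mext(\E_U)$ shows that the sixteen values of $\M$ occur equally often. So we fix an Ising category $\M$, with non-invertible simple object $\sigma$.

For any $U$-marked category with neutral part $\A\boxtimes\M$, the object $\sigma$ is invariant. The algebra $\sigma\otimes\sigma^*=\mathbf 1\oplus f$ then has a canonical equivariant structure. Hence $f$ has a canonical lift, and its $2^m$ lifts give pairwise inequivalent embeddings of $\E_U$. It remains to count the $U$-marked categories.

Write $[w]\in H^j(U)$ for the image of $w\in H^j(U,\Z/2)$. The integral cohomology of $U$ has exponent $2$ in positive degrees, so $[w]=0$ exactly when $Sq^1w=0$. Let $\nu\in H^2(U,\Z/2)$ be the component of $\mu$ along $f$. By (E2), it contributes $[\nu^2]=0$ to the obstruction. The group $H^1(U,\langle f\rangle)$ acts trivially on $\alpha$, because $f$ lies in the radical of $b$. For $a=1$ we therefore get
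\[
N_0=2^{m(m+1)/2+h(m)}=2^{t(m)-m}
\]
marked categories. This proves the first formula.

For $a=3$ there is in addition a homomorphism $U\to\Aut(\A)=\Z/2$. The group $\Z/3$ contributes no cohomology in positive degrees. The action on $\A$ is pulled back from $\Z/2$, so it is unobstructed. The group $\Aut(\A)$ acts trivially on the resulting extensions, since it acts by inner automorphisms on the extension over $\Z/2$. We get $2^mN_0$ marked categories for each of the two choices of $\A$.

For $a=2$ the group $\Aut(\B_0)$ is trivial. There is in addition a class $\beta\in H^2(U,\Inv(\A))$, which we view as a quadratic form on $U$. Its obstruction $o(\beta)$ satisfies $o(\beta+\beta')=o(\beta)+o(\beta')+[\beta\beta']$. Also $o(x^2)=0$ for a linear form $x$, since $H^4(\Z/2)=0$.

On $(\Z/2)^2$ put $\beta_0=x^2+xy+y^2$ and $w=Sq^1\beta_0=xy(x+y)$. The map $Sq^1$ identifies $H^4((\Z/2)^2)$ with $\langle x^2w,y^2w\rangle$, which has no non-zero $\GL_2$-invariant. So $o(\beta_0)=0$, while the hyperbolic form $\beta_0+x^2$ has obstruction $[x^2\beta_0]\neq0$.

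It follows that $\beta$ is unobstructed exactly when it is $0$, the square of a linear form, or the pullback of $\beta_0$ along a surjection. Indeed, every other form contains a hyperbolic plane. There are $(2^m-1)(2^m-2)/6$ forms of the last kind. If $\beta\ne0$ is unobstructed and $\lambda\ne0$ is linear, then $Sq^1(\lambda\beta)=\lambda(\lambda\beta+Sq^1\beta)\neq0$. For the last kind this holds because $\beta_0$ is irreducible and $w$ is a product of linear forms. By (E2), each such $\beta$ gives $2^{-m}N_0$ marked categories, while $\beta=0$ gives $N_0$. Summing proves the second formula.
\end{proof}

\begin{lem}\label{transvection}
Let $\chi\ne1$. Then $\gamma_\chi$ fixes a proportion at most $2^{-cn^2}$ of each $X_a$.
\end{lem}
\begin{proof}
Let $U'=\ker\chi$, and consider the subgroup of $X_1$ formed by the categories $\B=\B'\boxtimes\ZZ(\Vect_{\Z/2})$ with $\B'\in\Mext(\E_{U'})$. If $\B'$ is generic in $\BB(n-1)$, then $R(\B)$ contains $f$ but not $f\chi$, so $\B$ is not fixed by $\gamma_\chi$. By Theorem \ref{structure} and Proposition \ref{sizes}, applied with $n-1$, all but a proportion $2^{-cn^2}$ of the $\B'$ are generic. Hence the endomorphism $\gamma_\chi-1$ of the group $X_1$ has image of order at least $2^{cn^2}$.

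Now let $\B\in X_a$, and let $\C$ be the centralizer of $\E_U$ in $\B$. By the torsor property, the order of the stabilizer $T$ of $\B$ in $X_1$ is at most the number of autoequivalences of $\C$ that are the identity on $\E_U$. Since $\C$ is a $U$-equivariantization of a pointed category of dimension at most $6$, this number is $2^{O(n)}$. As in Lemma \ref{fixed}, the proportion of the orbit of $\B$ fixed by $\gamma_\chi$ is at most $|T|/|(\gamma_\chi-1)X_1|$.
\end{proof}

\subsection{Lagrangian algebras}

\begin{prop}\label{lagr}
Let $\B\in X_1$ and $K\le U$. Then $\B$ has a Lagrangian algebra with support $K$ if and only if $\B_K$ is the identity of $\Mext(\E_K)$. Any two such algebras are related by an autoequivalence of $\B$ which is the identity on $\E_U$.
\end{prop}
\begin{proof}
The algebras with support $K$ are those induced from the Lagrangian algebras $L'$ in $\B_K$ that contain no non-trivial object of $\widehat K$. Such an $L'$ contains no fermion either. So the free module functor $\E_K\to(\B_K)_{L'}$ is fully faithful. It is then an equivalence, since both sides have the same dimension. Hence $\B_K=\ZZ(\E_K)$. Conversely, the canonical Lagrangian algebra of $\ZZ(\E_K)$ is of the required kind.

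The category $\ZZ(\E_K)$ is pointed, given by a hyperbolic quadratic space over $\mathbb F_2$. We write $q$ and $b$ additively on it. Let $R$ be the subspace given by $\E_K$, so that $R^\perp=R$. The algebras $L'$ correspond to the isotropic complements of $R$. Fix one complement $\Lambda$, and define $z\in\Lambda$ by $q|_R=b(-,z)$. The other complements are the graphs of the maps $\Lambda\to R=\Lambda^*$ given by symmetric bilinear forms $\beta$ with $\beta(y,y)=\beta(y,z)$ for all $y$.

A fermion $f'\in\E_U$ defines a braided autoequivalence of $\B$, which tensors with $f'$ the simple objects that do not centralize $f'$; see \cite{EM}. It is the identity on $\E_U$. It is the autoequivalence attached to the algebra $\mathbf 1\oplus f'$, so it induces on $\B_K$ the reflection in the image of $f'$. This reflection adds $f'\otimes f'$ to $\beta$.

Choose a basis $(f_i)$ of $R$ consisting of fermions. The condition on $\beta$ says that the off-diagonal part of its matrix is the adjacency matrix of a graph with even degrees. Such graphs are sums of triangles. So $\beta$ is a sum of forms $f'\otimes f'$ with $f'=f_i$ or $f'=f_i+f_j+f_k$, and all of these are fermions.
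\end{proof}

\section{The asymptotic formulas}\label{count}

Since $t(m)=m+h(n)-1$, the number defined in \eqref{Mn} satisfies
\begin{equation}\label{Mn2}
M_n=\frac{2^{t(m)}}{|\Gamma|}=2^{n^3/6-n^2+O(n)},\qquad\frac{2^{h(n)}}{|\GL_n(\mathbb F_2)|}=O(4^{-n}M_n).
\end{equation}
By Theorem \ref{structure}, the non-generic categories and pairs number at most $2^{-cn^2}M_n$. We may ignore them in the next two proofs.

\begin{teor}\label{modular}
The number of weakly group-theoretical modular categories of dimension at most $x$ is $1+O(2^{-n})$ times
\[
\begin{cases}
16\,M_n&\text{if }\ 4^n\le x<2\cdot4^n,\\[2pt]
\frac43\,2^nM_n&\text{if }\ 2\cdot4^n\le x<3\cdot4^n,\\[2pt]
\frac{52}3\,2^nM_n&\text{if }\ 3\cdot4^n\le x<4^{n+1}.
\end{cases}
\]
In the last range, the proportion of dimension $3\cdot4^n$ tends to $12/13$.
\end{teor}
\begin{proof}
Apply Burnside's lemma to the action of $\Gamma$ on the generic part of $X_a$. By Theorem \ref{structure}, this part omits a proportion at most $2^{-cn^2}$ of $X_a$. The non-identity elements of $\Gamma$ have at most $2^{-cn^2}|X_a|$ fixed points in total. This follows from Lemma \ref{transvection} for the transvections. For the other elements it follows from Proposition \ref{burnside}, since a $U$-marked generic category comes from at most $2^m$ elements of $X_a$.

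So there are $(1+O(2^{-cn^2}))|X_a|/|\Gamma|$ generic fermionic categories of dimension $a4^n$. By Proposition \ref{sizes}, for $a=1,2,3$ these numbers are $16M_n$, $\frac43 2^nM_n$ and $16\cdot2^nM_n$, up to factors $1+O(2^{-n})$.

A generic bosonic category has $r=n$, and its neutral part is pointed of dimension $a\le3$. For $a=1$ there are $2^{h(n)}$ marked categories. For $a=2,3$ there are $O(4^n2^{h(n)})$, by the list of data in the proof of Proposition \ref{sizes}. By Proposition \ref{burnside} and \eqref{Mn2}, they contribute $O(4^{-n}M_n)$ for $a=1$, and $O(M_n)$ for $a=2,3$.
\end{proof}

\begin{teor}\label{fusion}
Let $2^n\le x<2^{n+1}$. The weakly group-theoretical fusion categories of dimension at most $x$ form $(1+O(4^{-n}))M_n$ Morita classes. Their number up to tensor equivalence is
\[
\bigl(1+O(2^{-n})\bigr)\,M_n\sum_{l=0}^{n-1}\gauss{n-1}{l}2^{-t(l)} .
\]
The same formulas count all fusion categories of dimension $2^n$.
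\end{teor}
\begin{proof}
The centers of these categories lie in $\BB(n)$. Their dimensions are squares of integers, so the generic ones have dimension $4^n$. Since $|X_1^0|=2^{t(m)}$, the preceding proof gives the number of Morita classes.

For tensor equivalence we count pairs. Let $K\le U$ have rank $l$. By Propositions \ref{sizes} and \ref{lagr}, there are exactly $2^{t(m)-t(l)}$ pairs $(\B,L)$ with $\B\in X_1$ and support $K$, up to equivalences that respect the embedding of $\E_U$. By Lemma \ref{transvection}, the number of pairs fixed by a transvection is at most
\[
\sum_l\gauss ml2^{t(m)-\max(t(l),\,cn^2)}\le2^{t(m)-cn^2/2+O(n^{3/2})}.
\]
The other non-identity elements of $\Gamma$ are handled by Proposition \ref{burnside}, and the non-generic pairs by Theorem \ref{structure}. By Burnside's lemma, the number of generic fermionic pairs is
\[
\bigl(1+O(2^{-cn^2})\bigr)M_n\sum_l\gauss ml2^{-t(l)}.
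\]

In the bosonic case the neutral part is $\Vect$, and there are $2^{h(n)-h(l)}$ marked pairs with a given support of rank $l$. By Proposition \ref{burnside} and \eqref{Mn2}, the number of generic bosonic pairs is
\[
O\Bigl(4^{-n}M_n\sum_l\gauss nl2^{-h(l)}\Bigr).
\]
We have $\gauss n{l+1}=O\bigl(2^{n-l}\gauss ml\bigr)$ and $h(l+1)=t(l)-l+1$. So this is $O(2^{-n})$ times the fermionic term.

Finally, every fusion category of dimension $2^n$ is nilpotent \cite[Theorem 8.28]{ENO1}, and hence weakly group-theoretical.
\end{proof}

\section{Typical fusion categories as crossed products}\label{last}

Following \cite{G1}, a $G$-extension of $\D$ is a \emph{crossed product} if each of its components contains an invertible object. By the main theorem of \cite{G1}, it then has the form $\D\rtimes G$ for a coherent outer action of $G$ on $\D$.

\begin{teor}\label{crossed}
Let $2^n\le x<2^{n+1}$. Among the weakly group-theoretical fusion categories of dimension at most $x$, all but a proportion $2^{-n+O(\sqrt n)}$ are non-integral of dimension $2^n$, and are Morita equivalent to a crossed product $\mathcal I\rtimes(\Z/2)^{n-2}$, where $\mathcal I$ is an Ising category. Among Morita classes, the proportion of exceptions is $O(2^{-n})$.
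\end{teor}
\begin{proof}
By the proof of Theorem \ref{fusion}, it suffices to consider the categories with center in $X_1^0$, and we may count them together with the embedding of $\E_U$.

Let $\B\in X_1$. Its simple objects have dimensions in $\Z$ or in $\Z\sqrt2$, and this defines a $\Z/2$-grading \cite{GN}. The grading is trivial on $\E_U$, which is its own centralizer. So it is given by the braiding with an invertible object $\xi(\B)$ of $\E_U$. The category $\B$ is integral exactly when $\xi(\B)=\mathbf 1$. The map $\xi$ is a homomorphism, because condensing the diagonal changes dimensions only by rational factors.

Take the product of $\ZZ(\Vect_U)$ with an Ising category, and modify the embedding of $\E_U$ by $\gamma_\chi$. The difference of these two elements of $X_1$ has $\xi=\chi$. It lies in the kernel of $X_1\to\Mext(\E_K)$ whenever $\chi|_K=1$. So if $K$ has rank $l$, the integral categories form a subgroup of index at least $2^{m-l}$ in this kernel.

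The case $K=0$ bounds the proportion of integral Morita classes by $O(2^{-n})$. In the sum in Theorem \ref{fusion}, the terms with $l>3\sqrt n$ have total weight at most $2^{-cn^{3/2}}$. So the proportion of integral fusion categories is at most $2^{-n+O(\sqrt n)}$.

Now let $\B\in X_1^0$ be non-integral. Its neutral part is $\ZZ(\Vect_{\Z/2})$, so $\B=\ZZ(\C)$ for a non-integral $U$-extension $\C$ of $\Vect_{\Z/2}$. Each component of $\C$ has either two invertible objects or one simple object of dimension $\sqrt2$. The components of the first kind are indexed by a subgroup $U_0$ of index $2$. Choose $g\notin U_0$. Then $\mathcal I=\C_0\oplus\C_g$ is an Ising category, and $\C$ is a $U/\langle g\rangle$-extension of $\mathcal I$. Every coset of $\langle g\rangle$ meets $U_0$, so every component of this extension contains an invertible object. Thus $\C=\mathcal I\rtimes(\Z/2)^{n-2}$.
\end{proof}

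\end{document}
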